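\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newcommand{\h}{\mathbb{H}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\sceq}{\mathrel{\mathop:}=}
\newcommand{\slow}{\mathrm{slow}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
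\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\begin{document}

\title[Symbolic dynamics and transfer operators]{Symbolic dynamics and transfer operators for all noncompact geometrically finite hyperbolic orbisurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Pohl's cross section for the geodesic flow on $\Gamma\backslash\h$ to every non-elementary geometrically finite Fuchsian group $\Gamma$ that is not cocompact, and we prove that no cocompact group admits a coding of this kind. For all the former groups and all twists with non-expanding cusp monodromy, the Selberg zeta function is the Fredholm determinant of a meromorphic family of transfer operators. Outside an explicit subset of $\tfrac12\Z$, the $1$-eigenspaces of these operators are isomorphic to spaces of period functions and of resonant states of the Laplacian.
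\end{abstract}

\maketitle

\section{Introduction}

For the modular surface, continued fractions tie together the geodesic flow, the Selberg zeta function and the Laplace eigenfunctions. The flow is coded by the Farey tesselation \cite{Series}, the zeta function is the Fredholm determinant of a transfer operator \cite{Mayer}, and eigenfunctions of this operator are the period functions of Maass forms \cite{LZ}. In this article we determine the Fuchsian groups for which such a coding exists, and we establish the other two parts of the picture for all of them. Throughout, $\Gamma\subseteq\PSL_2(\R)$ is a non-elementary geometrically finite Fuchsian group, possibly with torsion, acting on the upper half plane $\h$.

\subsubsection*{Previous results}
Pohl \cite{Pohl_symdyn} constructed a cross section and a finite-alphabet coding in which each periodic geodesic occurs exactly once. She requires that $\infty$ be cuspidal and that the common exterior $\mc K$ of the isometric spheres satisfy
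\begin{equation}\tag{A}\label{A}
\begin{minipage}{10cm}
every side of $\mc K$ contains the highest point of its isometric sphere in its relative interior.
\end{minipage}
\end{equation}
She also showed that \eqref{A} can fail. Wabnitz \cite{Wabnitz} transferred the construction to a class of groups with funnels and without cusps. Other codings for nonuniform lattices are given in \cite{Morita,AKU}. The applications of \cite{Pohl_symdyn} stand as follows.
\begin{itemize}
\item Pohl and Wabnitz \cite{PW} turn such a cross section into a \textit{strict transfer operator approach}, which represents the Selberg zeta function as a Fredholm determinant with no correction factor. The existence of these approaches for all noncompact geometrically finite orbisurfaces is stated as an expectation in \cite{PW}, and again, with a pointer to ongoing work, in the recent survey \cite{Pohl_survey}.
\item Fedosova and Pohl \cite{FP} continue Selberg zeta functions with non-unitary twists meromorphically, provided that a strict approach exists. They leave the spectral interpretation of the zeros as an open problem. For unitary twists the divisor is known by other methods, see \cite{BJP,DP}.
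\item Eigenfunctions of the finite-term (slow) transfer operator have been identified with Maass cusp forms for lattices satisfying \eqref{A} \cite{Pohl_mcf}, and with resonant states for Hecke triangle groups of infinite covolume \cite{BP}. Both results are for $0<\Rea s<1$ and trivial twist. The eigenspaces of slow and accelerated (fast) operators have been identified for Hecke triangle groups \cite{AP}.
\end{itemize}

\subsubsection*{The symbolic dynamics}
A \textit{M\"obius coding} for $\Gamma$ consists of a finite directed graph, with loops and multiple arrows allowed, an open arc $I_a\subseteq P^1(\R)$ with two distinct endpoints for each vertex $a$, and a label $g\in\Gamma$ with $g.I_b\subseteq I_a$ for each arrow $a\to b$. The label of a path is the product of the labels of its arrows. A \textit{cycle} is a closed path up to cyclic permutation. It is \textit{primitive} if it is not a repetition of a shorter one. We call the coding \textit{exact} if the label of each cycle is parabolic or hyperbolic, and if passing to labels is a bijection from the primitive cycles with hyperbolic label to the conjugacy classes of primitive hyperbolic elements of $\Gamma$.

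\begin{mainthm}\label{thmA}
The group $\Gamma$ admits an exact M\"obius coding if and only if it is not cocompact. In this case such a coding arises from the explicit cross section of Theorem~\ref{cross}, which is the cross section of \cite{Pohl_symdyn} whenever the latter is defined.
\end{mainthm}

\subsubsection*{Applications to transfer operators}
Let $\Gamma$ not be cocompact. Let $\chi\colon\Gamma\to\GL(V)$ be a finite-dimensional representation with \textit{non-expanding cusp monodromy}, that is, the eigenvalues of $\chi(p)$ have modulus $1$ for all parabolic $p\in\Gamma$. By \cite{FP}, these are precisely the twists for which
\[
Z_{\Gamma,\chi}(s)\sceq\prod_{[h]}\prod_{k=0}^\infty\det\big(1-\chi(h)e^{-(s+k)\ell(h)}\big)
\]
converges absolutely for large $\Rea s$. Here $[h]$ runs through the primitive hyperbolic conjugacy classes and $\ell(h)$ is the translation length. Let $d$ be the largest size of a Jordan block of $\chi(p)$ with $p$ parabolic, and $d=1$ if there are no cusps. Set
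\[
\mc E\sceq\big\{\tfrac{d-j}{2}\ \big\vert\ j\in\N_0\big\}.
\]
For unitary $\chi$ we have $\mc E=\{\tfrac12,0,-\tfrac12,\ldots\}$. In Section~\ref{sec_transop} we accelerate our coding and obtain fast transfer operators $\mc L_s$ on a Hilbert space $\mc H$ of holomorphic functions.

\begin{mainthm}\label{thmB}
The family $\mc L_s$ extends to a meromorphic family of trace class operators on $\C$ with poles only in $\mc E$, and $Z_{\Gamma,\chi}(s)=\det(1-\mc L_s)$. In particular, $Z_{\Gamma,\chi}$ continues meromorphically to $\C$.
\end{mainthm}

The slow transfer operator of our coding acts on families of $V$-valued $s$-densities $f_a(x)|dx|^s$ on the arcs $I_a$ by
\[
(\mc L^\slow_sf)_b(x)\sceq\sum_{a\xrightarrow{g}b}\chi(g)^{-1}|g'(x)|^sf_a(g.x).
\]
A \textit{period function} is a real-analytic solution of $\mc L_s^\slow f=f$ with the following property. If an endpoint of $I_a$ is cuspidal, and a coordinate is chosen with $I_a=(0,\infty)$ and this endpoint at $\infty$, then $x^{2s-d}f_a(x)$ has an asymptotic power series in $1/x$ as $x\to\infty$.

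Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$. A \textit{resonant state} is a function $u\colon\h\to V$ with $u(\gamma.z)=\chi(\gamma)u(z)$ for $\gamma\in\Gamma$ and $\Delta u=s(1-s)u$, which satisfies for all $g\in\PSL_2(\R)$:
\begin{enumerate}
\item[(R1)] If $g.0$ is an ordinary point of $\Gamma$, then $y^{-s}u(g.z)$ extends real-analytically to a neighborhood of $0$ in $\C$.
\item[(R2)] If $g.\infty$ is cuspidal, then there is a polynomial $P$ of degree less than $d$ such that $y^{s-1}u(g.z)=P(x,y)+O(y^{-N})$ as $y\to\infty$, for all $N$ and locally uniformly in $x$.
\end{enumerate}
For unitary $\chi$ these are the usual outgoing conditions. Replacing $V$ by $V\otimes\C[\eps]/(\eps^k)$ and $s$ by $s+\eps$ in this definition gives the \textit{$k$-jets} of resonant states.

\begin{mainthm}\label{thmC}
For $s\in\C\smallsetminus\mc E$ there are explicit isomorphisms between $\ker(1-\mc L_s)$, the space of period functions and the space of resonant states. In particular, $Z_{\Gamma,\chi}(s)=0$ if and only if there is a nonzero resonant state. For all large $k$, the order of the zero equals the complex dimension of the space of $k$-jets of resonant states.
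\end{mainthm}

We call a density on an arc \textit{bounded} if it is bounded in a coordinate in which the arc is a bounded interval.

\begin{maincor}\label{corD}
Let $\Gamma$ be any nonuniform lattice, $\chi$ unitary and $\Rea s>0$. The space of Maass cusp forms for $(\Gamma,\chi)$ with eigenvalue $s(1-s)$ is isomorphic to the space of bounded real-analytic solutions of $\mc L_s^\slow f=f$.
\end{maincor}

We do not determine the divisor of $Z_{\Gamma,\chi}$ at the points of $\mc E$.

\subsubsection*{Outline of this article}
Section~\ref{sec_prelims} collects background. Section~\ref{sec_sketch} describes the construction and the sources of the ideas. Theorem~\ref{thmA} is proved in Sections~\ref{sec_cells}--\ref{sec_cocompact}, Theorem~\ref{thmB} in Section~\ref{sec_transop}, and the remaining statements in Section~\ref{sec_period}.

\section{Preliminaries}\label{sec_prelims}

Except in Section~\ref{sec_cocompact}, the group $\Gamma$ is not cocompact. Hence $P^1(\R)$ contains a cuspidal or an ordinary point, and after conjugation we may assume that $\infty$ is such a point. Its stabilizer $\Gamma_\infty$ is generated by a translation or is trivial.

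\subsection{Isometric spheres}
Let $Q\sceq\Gamma.\infty$. This set accumulates at every limit point and contains no hyperbolic fixed point. For $q\in Q$ pick $g\in\Gamma$ with $g.q=\infty$ and set $h_q(z)\sceq|g'(z)|^{-1}$. Then $h_\infty=1$. For $q\neq\infty$, the function $h_q$ is a positive multiple of $|z-q|^2$, and $\{h_q=1\}$ is the \textit{isometric sphere} with center $q$. Set
\[
K_q\sceq\{z\in(\h\cup\R)\smallsetminus Q\mid h_q(z)\leq h_{q'}(z)\text{ for all }q'\in Q\}.
\]
By the chain rule, $\gamma.K_q=K_{\gamma.q}$ for $\gamma\in\Gamma$. The set $K_\infty\cap\h$ is the closure of $\mc K$. An isometric sphere is \textit{relevant} if it meets $K_\infty$ in a nontrivial segment, its \textit{relevant part}. The endpoints of the relevant parts are the \textit{inner vertices} (those in $\h$) and the \textit{infinite vertices} (those in $\R$).

We use the following standard facts on Ford domains, see \cite[Sections~9.5, 9.6, 10.1]{Beardon} and \cite[Section~2.2]{Pohl_symdyn}. The sets $K_q\cap\h$ form a locally finite cover of $\h$, and modulo $\Gamma_\infty$ only finitely many spheres are relevant. Consequently the lower boundary of $K_\infty$ is a graph over $\R$ which consists of relevant parts and of maximal closed intervals in $\R$, the \textit{boundary intervals}. The finite endpoints of these intervals are infinite vertices. A point $v\in K_\infty\cap\R$ satisfies $|g'(v)|\leq1$ for all $g\in\Gamma$, so it is not a hyperbolic fixed point.

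\subsection{Densities and hyperfunctions}\label{sec_hyper}
A \textit{coordinate} is a real M\"obius transformation of either orientation. The group $\Gamma$ acts on $V$-valued $s$-densities by $(g^{-1}.f)(x)=\chi(g)^{-1}|g'(x)|^sf(g.x)$, and on scalar densities by the same formula without $\chi$.

For an open arc $I$ and $0<\theta\leq\pi$ let $U_\theta(I)$ be the sector $|\arg z|<\theta$ in a coordinate with $I=(0,\infty)$. Thus $U_{\pi/2}(I)$ is the disc with diameter $I$. The set $U_\theta(I)$ increases with $I$. If $\overline{I'}\subseteq I$ and $\theta<\pi$, then $\overline{U_\theta(I')}\subseteq U_\theta(I)$. A density on $I$ is \textit{holomorphic} on $U_\theta(I)$ if its coefficient extends holomorphically to this set in one, and hence every, coordinate that is finite on $I$.

A \textit{hyperfunction} is a continuous linear map $T$ from the scalar real-analytic $s$-densities on $P^1(\R)$ to $V$. We always let $T$ act in the variable $t$, and we set $(g.T)(\varphi)=\chi(g)T(g^{-1}.\varphi)$. Hyperfunctions are the global sections of a flabby sheaf, and $T$ acts on all densities that are analytic near $\supp T$. The Cauchy transform $T\mapsto T((z-t)^{-1})$ is a bijection from the hyperfunctions supported in a compact set $X\subseteq\R$ to the holomorphic functions on $\C\smallsetminus X$ that vanish at $\infty$. See \cite[Chapter~IX]{Hormander} for background.

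The \textit{Poisson transform}
\[
\mc PT(z)\sceq y^s\,T\big(|z-t|^{-2s}\big),\qquad z=x+iy,
\]
is equivariant. By Helgason's theorem \cite[Introduction, Theorem~4.3]{Helgason}, for $s\notin-\N_0$ it is a bijection from the hyperfunctions to the solutions $u\colon\h\to V$ of $\Delta u=s(1-s)u$.

\subsection{Averages}
The following lemma is a variant of the continuation argument in \cite{Mayer,FP} and of the one-sided averages in \cite{BLZ}.

\begin{lemma}\label{average}
Let $M=\chi(p)$ with $p\in\Gamma$ parabolic, let $U=U_\theta((0,\infty))$ with $\theta<\pi$, and let $G(z)=z^{-2s}g(z)$ with $g$ holomorphic on $U$ and near $\infty$. The series
\[
\Av G(z)\sceq\sum_{n\geq0}M^nG(z+n)
\]
converges on $U$ for $\Rea s>d/2$. The operator $g\mapsto\Av G$ continues meromorphically to $s\in\C$, with poles in $\mc E$ and polar parts of finite rank. For $s\notin\mc E$ we have
\begin{equation}\label{telescope}
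\Av G-M\Av G(\cdot+1)=G=\Av\big(G-MG(\cdot+1)\big),
\end{equation}
and $x^{2s-d}\Av G(x)$ has an asymptotic power series in $1/x$ as $x\to+\infty$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
Write $g(z)=\sum_{k<K}g_kz^{-k}+O(z^{-K})$. Since $\|M^n\|=O(n^{d-1})$, the contribution of the remainder converges for $2\Rea s>d-K$ and is $O(x^{d-K-2\Rea s})$. We have $M^n=\sum_\lambda\lambda^n\Pi_\lambda(n)$, where $|\lambda|=1$ and the $\Pi_\lambda$ are matrix polynomials of degree less than $d$. After substituting $n=(z+n)-z$, the contribution of $g_k$ becomes a linear combination of the functions
\[
z^i\zeta_\lambda(2s+k-j,z),\qquad i,j\geq 0,\quad i+j<d.
\]
Here $\zeta_\lambda(w,z)=\sum_{n\geq0}\lambda^n(z+n)^{-w}$ is the Lerch zeta function. It is holomorphic in $w$ except for at most a simple pole at $w=1$, and $x^{w-1}\zeta_\lambda(w,x)$ has an asymptotic power series in $1/x$, locally uniformly in $w\neq1$. As $K$ is arbitrary, this gives the continuation and the asymptotics. The identities \eqref{telescope} are clear for large $\Rea s$ and persist under continuation.
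\end{proof}

Let $p$ generate the stabilizer of a cuspidal point $v$. A \textit{$p$-coordinate} is one in which $p$ is $x\mapsto x+1$. There $(p^{-n}.G)(x)=\chi(p)^{-n}G(x+n)$, so Lemma~\ref{average} defines $\Av_{p^{-1}}G\sceq\sum_{n\geq0}p^{-n}.G$ for densities $G$ that are analytic on an arc $[c,\infty]$. If $S$ is a hyperfunction with $v\notin\supp S$, then $(p^n.S)(\varphi)=\chi(p)^nS(\varphi(\cdot+n))$. Applying the lemma to $\varphi$ defines the hyperfunction $\Av_pS\sceq\sum_{n\geq0}p^n.S$ for $s\notin\mc E$. It is supported in $[\min\supp S,\infty]$ and satisfies
\begin{equation}\label{telescopeS}
(1-p).\Av_pS=S=\Av_p\big((1-p).S\big).
\end{equation}
Hence its restriction to $\R$ is the locally finite sum of the $p^n.S$.

\section{A sketch of the construction}\label{sec_sketch}

Let $X\subseteq\R$ consist of the centers of the relevant spheres and the infinite vertices. We call the $\Gamma$-translates of the geodesics $(x,\infty)$, $x\in X$, \textit{edges}. The cross section consists of the unit tangent vectors that are transversal to an edge.

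Under \eqref{A}, the edges are the sides of the cells in \cite{Pohl_symdyn}. There, building on \cite{Vulakh}, the cells are glued from pieces of $\mc K$, and \eqref{A} makes the pieces fit. We use instead that the edges are dual to the tesselation by the sets $K_q$. This is the duality behind the Epstein--Penner decomposition \cite{EP}, adapted here to a single orbit $Q$, to funnels and to groups without cusps. In it a cell need not contain the vertex it belongs to, and so \eqref{A} plays no role.

\begin{example}
The group violating \eqref{A} in \cite[Section~3]{Pohl_symdyn} is generated by $z\mapsto z+\tfrac{17}{11}$, $z\mapsto\tfrac{18z-5}{11z-3}$ and $z\mapsto\tfrac{3z-1}{10z-3}$. From the Ford domain given there we read off
\[
X=\big\{\tfrac2{11},\tfrac3{11},\tfrac3{10},\tfrac23,1,\tfrac43,\tfrac{18}{11}\big\}+\tfrac{17}{11}\Z.
\]
The cells are the translates of the ideal triangles $(\tfrac2{11},\tfrac3{11},\infty)$, $(\tfrac3{11},\tfrac3{10},\infty)$ and $(\tfrac23,1,\infty)$. The second belongs to the inner vertex $(14+i\sqrt{24})/55$, which lies outside it.
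\end{example}

To accelerate, we keep only those crossings at which the previous, the present and the next edge have no common endpoint. To pass from a resonant state $\mc PT$ to a period function, we cut $T$ at the endpoints of an edge and integrate $|x-t|^{-2s}$ against one half. For the modular group this formula is due to Lewis and Zagier \cite{LZ}. Hyperfunctions were brought into the subject by Bruggeman \cite{Bruggeman}, and invariant boundary distributions were linked to transfer operators and zeta functions in \cite{Pollicott,BO}. The point here is that (R2) is exactly the condition under which the averages $\Av_p$ provide a cut at a cusp.

\section{Cells in $\h$}\label{sec_cells}

There are two kinds of edges. An edge of the \textit{first kind} is a geodesic $(q,q')$ with $q,q'\in Q$ such that $K_q\cap K_{q'}\cap\h$ is a nontrivial segment. At an interior point $w$ of this segment, $h_q(w)=h_{q'}(w)$ is strictly smaller than all other $h_{q''}(w)$, because distinct isometric spheres meet transversally. An edge of the \textit{second kind} is a geodesic $(v,q)$, where $v\in\R\smallsetminus Q$ is an endpoint of such a segment in $K_q$. In this case we set $w=v$. In both cases we call $w$ a \textit{witness} of the edge.

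\begin{lemma}\label{disjoint}
The edges are pairwise disjoint and form a locally finite family in $\h$.
\end{lemma}

\begin{proof}
For $u\in\R\smallsetminus Q$ set $h_u(z)=|z-u|^2$. Assume that the edges $(u_1,u_2)$ and $(u_3,u_4)$ cross. Then
\begin{equation}\label{relation}
a_1h_{u_1}+a_2h_{u_2}=a_3h_{u_3}+a_4h_{u_4}
\end{equation}
for some $a_j>0$. Indeed, the existence of such a relation is M\"obius invariant, and for $u_1=0$, $u_2=\infty$, $u_3<0<u_4$ we have $(u_4-u_3)(|z|^2-u_3u_4)=u_4|z-u_3|^2-u_3|z-u_4|^2$.

Let $m$ be the sum of those $a_j$ with $j\in\{1,2\}$ for which $u_j\in Q$, and let $m'$ be the corresponding sum for $j\in\{3,4\}$. Evaluate \eqref{relation} at a witness $w$ of $(u_1,u_2)$ and set $\mu=\min_{q\in Q}h_q(w)>0$. The left side is $m\mu$ and the right side is at least $m'\mu$. So $m\geq m'$, and equality is possible only if $(u_1,u_2)$ is of the second kind and $(u_3,u_4)$ of the first kind. By symmetry $m'\geq m$, with equality only if the kinds are the other way round. This is a contradiction.

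Each of the finitely many $\Gamma$-classes of edges is represented by a union of a compact segment and two $\Gamma$-translates of vertical rays in $K_\infty$. A compact set in $\h$ meets only finitely many translates of a compact segment. It also meets only finitely many translates of such a ray, since it meets finitely many $K_q$, and in each of them finitely many of these translates.
\end{proof}

The components of the complement of the edges are called \textit{cells}. They are convex.

\begin{prop}\label{cells}
Each cell is a $\Gamma$-translate of the interior of one of the following sets:
\begin{enumerate}[{\rm (a)}]
\item the ideal polygon with vertex set $N(w)\sceq\{q\in Q\mid w\in K_q\}$, where $w$ is an inner vertex,
\item the ideal triangle $(v,q,\infty)$, where the relevant part of the sphere with center $q$ ends in the infinite vertex $v$,
\item the vertical strip or half-plane over a boundary interval.
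\end{enumerate}
In particular, each cell has finitely many sides.
\end{prop}

\begin{proof}
We first show that these sets are cells. Of two semicircles with real centers through $w\in\h$, the one with the smaller center is higher to the left of $w$ and lower to the right. Hence the inner vertices are the points $w\in K_\infty\cap\h$ with $N(w)=\{\infty,q_1<\ldots<q_k\}$, $k\geq2$, and among the spheres through $w$ exactly those with centers $q_1$ and $q_k$ are relevant. So the two sides of the polygon (a) at $\infty$ are edges, and its diagonals at $\infty$ are not. Moving any other element of $N(w)$ to $\infty$ gives the same statement at the other vertices. By Lemma~\ref{disjoint}, the polygon is a cell.

In (b), the point $v$ is an endpoint of $K_\infty\cap K_q$, so all three sides are edges, and the triangle is a cell. In (c), the sides are edges. An edge in the interior would have an endpoint in $Q$, which can only be $\infty$. Its other endpoint would be a point of $X$ in the interior of a boundary interval, and there is no such point.

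Every cell has a side, and we may translate this side to $(x,\infty)$ with $x\in X$. It remains to find one of the listed cells on each side of $(x,\infty)$, and by symmetry we consider the right side. If $x$ is an infinite vertex, then a relevant part or a boundary interval starts at $x$ and runs to the right. This gives (b) or (c). If $x$ is the center of a relevant sphere, let $w$ be the right endpoint of its relevant part. If $w$ is real, then $w>x$ and we get (b). Otherwise $x$ is the smallest real element of $N(w)$ and we get (a).
\end{proof}

A \textit{directed edge} $e$ is an edge together with a choice of one of its half-planes, its \textit{front}. Let $I(e)$ be the open arc that bounds the front, let $\bar e$ be the same edge with the other direction, and set $J(e)\sceq I(\bar e)$. We write $e\to e'$ if $e'$ is another side of the cell in front of $e$ and is directed away from this cell. Then $I(e')\subseteq I(e)$ and $\bar e'\to\bar e$. Let $\bd$ be the union of the boundaries in $P^1(\R)$ of all cells.

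\begin{prop}\label{structure}
\begin{enumerate}[{\rm (i)}]
\item The group $\Gamma$ acts freely on the directed edges, with finitely many orbits.
\item If $v$ is cuspidal with stabilizer $\langle p\rangle$, then in a $p$-coordinate the edges ending in $v$ form a nonempty discrete periodic family of vertical lines, and consecutive ones are sides of a common cell. In any other point only finitely many edges end.
\item For each infinite path $e_0\to e_1\to\ldots$, the arcs $\overline{I(e_n)}$ shrink to a single point, which is a limit point of $\Gamma$.
\item The set $\bd$ consists of the cuspidal and the ordinary points.
\end{enumerate}
\end{prop}

\begin{proof}
No endpoint of an edge is a hyperbolic fixed point. This gives (i), and it follows that cells have finite stabilizers. If infinitely many edges end in $v$, then $v$ has a nontrivial stabilizer by (i), so it is cuspidal. Conversely let $v$ be cuspidal. In a $p$-coordinate, a non-vertical edge has diameter at most $1$, since it does not cross its $p$-translate. So only vertical edges meet $\{y>\tfrac12\}$. There is at least one, since otherwise $p$ would stabilize a cell. This proves (ii).

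If the arcs in (iii) did not shrink to a point, the edges $e_n$ would accumulate in $\h$. The point is a limit point because the $e_n$ are translates of finitely many edges.

Let $x\in\bd$ not be cuspidal. If no edge ends in $x$, then $x$ is interior to a translate of a boundary interval. Otherwise finitely many edges end in $x$, and each of the two outermost cells at $x$ has only one side ending in $x$. These cells are of type (c), and their boundary intervals cover a punctured neighborhood of $x$. In both cases $Q$ does not accumulate at $x$, so $x$ is ordinary. Conversely, cuspidal points lie in $\bd$ by (ii). If $x\notin\bd$, then a ray towards $x$ leaves every cell, so $x$ is a limit point by (iii).
\end{proof}

\section{Geometric symbolic dynamics}\label{sec_symdyn}

Let $\CS$ be the set of unit tangent vectors that are based on an edge and are not tangent to it, and let $\wh{\CS}\sceq\Gamma\backslash\CS$. Choose vertical representatives $e_a$, $a\in A$, of the $\Gamma$-orbits of directed edges, and set $I_a\sceq I(e_a)$ and $J_a\sceq J(e_a)$. Draw an arrow $a\to b$ with label $g$ whenever $e_a\to g.e_b$. By Propositions~\ref{cells} and \ref{structure}(i) this is a M\"obius coding, and its paths correspond bijectively to the $\Gamma$-orbits of paths of directed edges. We write $\gamma_v$ for the geodesic determined by a unit tangent vector $v$.

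\begin{thm}\label{cross}
\begin{enumerate}[{\rm (i)}]
\item A geodesic $\gamma$ on $\h$ intersects $\CS$ at a discrete set of times. It does so infinitely often in the future (past) if and only if $\gamma(\infty)\notin\bd$ (resp.\ $\gamma(-\infty)\notin\bd$). Thus $\wh{\CS}$ is a cross section in the sense of \cite{Pohl_symdyn} for exactly those measures for which the geodesics with an endpoint in $\bd$ form a null set.
\item The vectors $v$ that are based on some $e_a$ and point into its front form a set of representatives for $\wh{\CS}$. The map $v\mapsto(\gamma_v(\infty),\gamma_v(-\infty),a)$ identifies $\wh{\CS}$ with $\bigcup_aI_a\times J_a\times\{a\}$, and the first return map with
\[
(x,y,a)\mapsto(g^{-1}.x,g^{-1}.y,b)\qquad\text{for $a\xrightarrow{g}b$ and $x\in g.I_b$.}
\]
\item An element of $\wh{\CS}$ with both endpoints outside $\bd$ is determined by its two-sided sequence of arrows.
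\item The coding is exact.
\end{enumerate}
\end{thm}

\begin{proof}
Discreteness follows from Lemma~\ref{disjoint}. A ray that crosses finitely many edges ends in $\bd$. Conversely let $x$ lie in the boundary of a cell, let $z'$ be a point of this cell and let $z\in\h$. The ray $[z',x)$ stays in the cell. So every edge that crosses $[z,x)$ meets the compact segment $[z,z']$, and there are only finitely many of these. This proves (i).

A geodesic crosses $e$ towards the front if and only if its endpoints lie in $I(e)\times J(e)$. The next edge it crosses is then the successor $e'$ for which $I(e')$ contains the forward endpoint, if there is one. This proves (ii). Part (iii) follows from Proposition~\ref{structure}(iii), applied in both directions.

A closed path with label $h$ lifts to a path $(e_n)_{n\in\Z}$ on which $h$ acts as a nontrivial shift. So $h$ has infinite order and fixes the points $x=\bigcap\overline{I(e_n)}$ and $y=\bigcap\overline{J(e_n)}$. If $x=y$, this point is an endpoint of all $e_n$, and $h$ is parabolic. If $x\neq y$, then $h$ is hyperbolic, $x,y\notin\bd$, and $(e_n)$ is the sequence of edges crossed by the axis of $h$. Conversely, by (i) the oriented axis of a primitive hyperbolic element $h$ crosses a two-sided infinite path. The elements of $\Gamma$ that shift this path are those that preserve the oriented axis, that is, the powers of $h$. So the path projects to a primitive cycle with label conjugate to $h$. These two constructions are inverse to each other, which proves (iv).
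\end{proof}

\section{Cocompact groups}\label{sec_cocompact}

The following theorem completes the proof of Theorem~\ref{thmA}. Its alternative (b) covers finite Markov codings that arise from any cross section with return times bounded from below.

\begin{thm}
Let $\Gamma$ be cocompact. Consider a finite directed graph with labels in $\Gamma$ whose primitive cycles have primitive hyperbolic and pairwise non-conjugate labels. Suppose that
\begin{enumerate}[{\rm (a)}]
\item the graph underlies a M\"obius coding, or
\item for some $c>0$, the label $h$ of each closed path of length $n$ satisfies $\ell(h)\geq cn$.
\end{enumerate}
Then infinitely many primitive hyperbolic conjugacy classes are not labels of cycles.
\end{thm}

\begin{proof}
Delete all arrows that lie on no cycle, so that every path can be closed up in a bounded number of steps. We work in the lifted graph, with vertices $(\gamma,a)$, $\gamma\in\Gamma$, and an arrow $(\gamma,a)\to(\gamma g,b)$ for each $a\xrightarrow{g}b$. We place $(\gamma,a)$ at the point $\gamma.o_a\in\h$, where in case (a) the point $o_a$ is chosen on the geodesic that joins the endpoints of $I_a$. No path visits a vertex twice, since cycles have nontrivial labels.

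\textit{Step 1. Two periodic paths that are shifted forward by the same $h\in\Gamma$ agree up to a shift. Two paths with the same first vertex and the same last vertex are equal.}
Both periodic paths are lifts of primitive cycles whose labels are conjugate to the primitive root $h_0$ of $h$. So these cycles coincide, and the paths differ, up to a shift, by some $\delta\in\Gamma$ that commutes with $h_0$. Then $\delta\in\langle h_0\rangle$ acts as a shift. For the second claim, extend both paths by the same nonempty path to a translate of their first vertex, continue periodically, and apply the first claim.

\textit{Step 2. Paths are uniform quasi-geodesics.}
In case (b) this follows by closing up paths. In case (a) it suffices to show that each finite path stays within a uniform distance of the segment joining its endpoints, because vertices are not repeated and such a neighborhood of a segment of length $L$ contains $O(L+1)$ vertices.

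Assume that this fails. Take paths whose maximal distance from their segments tends to infinity, and translate them so that the maximum is attained at a fixed vertex, at time $0$. A subsequence converges to a path $(x_j)_{j\in\Z}$, while the segments converge to a point $v\in P^1(\R)$. By maximality, all $x_j$ lie in one horoball at $v$. The arcs $\gamma.I_a$ are nested along a path, so the geodesics that bound them all meet the segment. Hence $v$ is an endpoint of the arc of every $x_j$. The $x_j$ therefore lie in finitely many orbits of the stabilizer of $v$. This group is then nontrivial, and it is generated by a hyperbolic element $h$ with attracting fixed point $v$.

Write $x_j=h^{m_j}.\eta_j$ with $\eta_j$ in a finite set. The horoball bounds $m_j$ from below, so $m_j\to+\infty$ as $j\to\pm\infty$. We find $i<i'<j<j'$ and $k,l>0$ with $x_{i'}=h^{-k}.x_i$ and $x_{j'}=h^l.x_j$. Starting at $x_{i'}$, follow $l$ translates of the piece from $x_i$ to $x_{i'}$, then the $h^{-kl}$-translate of the piece from $x_{i'}$ to $x_j$, and then $k$ translates of the piece from $x_j$ to $x_{j'}$. This is a second path from $x_{i'}$ to $x_j$, contrary to Step~1.

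By the Morse lemma, each two-sided infinite path now has a pair of distinct endpoints in $P^1(\R)$, which depend continuously on the path, and it stays uniformly close to the geodesic between them.

\textit{Step 3. Two-sided infinite paths $x,y$ with $x_0=y_0$ and the same endpoints are equal.}
Choose $j(i)$ such that $x_i$ and $y_{j(i)}$ are at uniformly bounded distance. These pairs of vertices lie in finitely many $\Gamma$-orbits. So there are $i<i'$, with $i$ and $i'-i$ arbitrarily large, and $h\in\Gamma$ such that $h.x_i=x_{i'}$ and $h.y_{j(i)}=y_{j(i')}$. By Step~1, the $h$-periodic continuations of these two pieces agree up to a shift. By Step~2, the offset between $x_i$ and $y_{j(i)}$ on this periodic path is uniformly bounded. If $i'-i$ is large, the two pieces therefore overlap. Thus $x$ and $y$ have common vertices at arbitrarily large times, and likewise at arbitrarily negative times. Step~1 gives $x=y$.

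\textit{Step 4.} The two-sided infinite paths with a given vertex at time $0$ form a compact totally disconnected space. By Step~3 it embeds into the space of oriented geodesics on $\h$, which is a surface. So its image is compact and nowhere dense. By Step~2, the set of all geodesics that arise from paths is locally a finite union of such images. Hence it is closed and nowhere dense. The axes of hyperbolic elements are dense, whereas those of finitely many conjugacy classes form a discrete set. So the complement contains axes from infinitely many primitive classes.
\end{proof}

\section{Transfer operators}\label{sec_transop}

We return to a group $\Gamma$ that is not cocompact. We identify a family $(f_a)_{a\in A}$ with the equivariant family $(f_e)$ of densities on the arcs $I(e)$ given by $f_{g.e_a}=g.f_a$. Then
\[
(\mc L_s^\slow f)_e=\sum_{e'\to e}f_{e'}\vert_{I(e)}.
\]

\subsection{Acceleration}
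The \textit{midline} of two disjoint complete geodesics is the axis of the reflection that interchanges them. It separates them, and it shares an endpoint with one of them only if both have this endpoint. For $e\to e'$ let $I(e,e')$ be the arc cut off by the midline, so that $I(e')\subseteq I(e,e')\subseteq I(e)$.

\begin{defi}
A \textit{break} is a path $\sigma=(e_-\to e\to e_+)$ whose three edges have no common endpoint. We set $I^+(\sigma)\sceq I(e_-,e)$ and $I^-(\sigma)\sceq I(e,e_+)$, and we let $I(\sigma)$ be the arc between these two that is cut off by the midline of their bounding geodesics.
\end{defi}

The group $\Gamma$ acts freely on the breaks, with finitely many orbits. A common endpoint of $I^+(\sigma)$ and $I^-(\sigma)$ would be an endpoint of $e$, and hence of $e_-$ and $e_+$. Therefore
\begin{equation}\label{nested}
\overline{I^-(\sigma)}\subseteq I(\sigma),\qquad\overline{I(\sigma)}\subseteq I^+(\sigma).
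\end{equation}

Let $e_0\to e_1$. If these edges have a common endpoint $v$, let $\ldots\to e_{-2}\to e_{-1}\to e_0$ be the maximal path of edges that end in $v$. Otherwise let this path consist of $e_0$ alone. We call it the \textit{fan} of $(e_0,e_1)$. By Proposition~\ref{structure}(ii) it is infinite if and only if $v$ is cuspidal. In that case $e_{-k-m}=p^{-1}.e_{-k}$ for some $m\geq1$, where $p$ is the generator of the stabilizer of $v$ with $p.I(e_0)\subseteq I(e_0)$. We say that $p$ \textit{moves $e_0$ forward}.

For an equivariant family $F=(F_\sigma)$ of real-analytic $V$-valued $s$-densities on the arcs $I(\sigma)$ we define
\begin{equation}\label{Phi}
\Phi F(e_0,e_1)\sceq\sum_{k\geq0}G_k,\qquad G_k\sceq\sum_{\substack{e\to e_{-k}\\ e\neq e_{-k-1}}}F_{(e\to e_{-k}\to e_{-k+1})},
\end{equation}
where $k$ runs along the fan. The sum extends over all breaks $\sigma$ that can be the last break of a path ending with $e_0\to e_1$. Each of them satisfies $I(e_0,e_1)\subseteq I^-(\sigma)$. For an infinite fan and $s\notin\mc E$ we read \eqref{Phi} as $\Av_{p^{-1}}(G_0+\ldots+G_{m-1})$. Lemma~\ref{average} shows for $0<\theta<\pi$:
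\begin{equation}\label{gain}
\begin{minipage}{10cm}
if each $F_\sigma$ is holomorphic near $\overline{U_\theta(I^-(\sigma))}$, then $\Phi F(e_0,e_1)$ is holomorphic on $U_\theta(I(e_0,e_1))$.
\end{minipage}
\end{equation}
The \textit{fast transfer operator} is
\[
(\mc L_sF)_\sigma\sceq\Phi F(e_-,e)\vert_{I(\sigma)}\qquad\text{for $\sigma=(e_-\to e\to e_+)$.}
\]
For each break in a set $B$ of representatives fix an orientation-preserving coordinate in which $U_{\pi/2}(I(\sigma))$ is the unit disc. Let $\mc H$ be the sum over $B$ of the $V$-valued Hardy spaces of these discs.

\subsection{Proof of Theorem~\ref{thmB}}
By \eqref{nested} and \eqref{gain}, the operator $\mc L_s$ maps $\mc H$ continuously to holomorphic functions on strictly larger discs. So it is of trace class. By Lemma~\ref{average} it is meromorphic in $s$, with poles in $\mc E$ and polar parts of finite rank. Hence $\det(1-\mc L_s)$ is meromorphic, with poles in $\mc E$.

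Let $\Rea s>d/2$. Then $\mc L_s$ is a sum of weighted composition operators $\mc L_\alpha$. Here $\alpha$ runs through the pairs $(g_\alpha^{-1}.\sigma,\sigma')$ of consecutive breaks of a path, with $\sigma,\sigma'\in B$, and $\mc L_\alpha$ maps $F_\sigma$ to $\chi(g_\alpha)^{-1}(g_\alpha')^sF_\sigma\circ g_\alpha$ on the disc of $\sigma'$. By \eqref{nested}, the map $g_\alpha$ contracts the Poincar\'e metrics of the discs by a factor $\kappa_\alpha<1$. After $n$ periods of an infinite fan, we have $\kappa_\alpha=O(n^{-2})$ and $\|\chi(g_\alpha)^{-1}\|=O(n^{d-1})$, and the trace norm of $\mc L_\alpha$ is $O(n^{d-1-2\Rea s})$. We may therefore take traces term by term. The usual fixed point formula for composition operators gives
\[
\tr\mc L_s^n=\sum\frac{\tr\chi(h^{-1})\,e^{-s\ell(h)}}{1-e^{-\ell(h)}},
\]
where the sum is over the closed sequences $\alpha_1,\ldots,\alpha_n$, and $h=g_{\alpha_1}\cdots g_{\alpha_n}$. We have $e^{-\ell(h)}\leq\kappa_{\alpha_1}\cdots\kappa_{\alpha_n}$, and $\sum_\alpha\|\chi(g_\alpha)^{-1}\|\kappa_\alpha^{\Rea s}<1$ for large $\Rea s$. For such $s$, the series in $\det(1-\mc L_s)=\exp(-\sum_n\frac1n\tr\mc L_s^n)$ converges absolutely, also after inserting the trace formula.

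A closed sequence is a closed path of our coding with one marked break. A closed path without breaks lifts to a path whose edges all have a common endpoint. So, by the proof of Theorem~\ref{cross}(iv), the closed paths with breaks are those with hyperbolic label. If the primitive cycle of a primitive hyperbolic element $h$ contains $n_0$ breaks, then the class of $h^m$ arises from exactly $n_0$ closed sequences, all of length $mn_0$. Thus
\[
\sum_{n\geq1}\frac1n\tr\mc L_s^n=\sum_{[h]}\sum_{m\geq1}\frac1m\,\frac{\tr\chi(h^{-m})\,e^{-sm\ell(h)}}{1-e^{-m\ell(h)}}=-\log Z_{\Gamma,\chi}(s),
\]
because $[h]\mapsto[h^{-1}]$ permutes the primitive hyperbolic classes. \qed

\section{Period functions and resonant states}\label{sec_period}

We treat eigenfunctions and jets together. Fix $s_0\notin\mc E$ and $k\geq1$, let $s=s_0+\eps\in\C[\eps]/(\eps^k)$, and write $V$ for $V\otimes\C[\eps]/(\eps^k)$. Functions that are holomorphic in the spectral parameter are evaluated at $s$ by their Taylor series. The case $k=1$ is the ordinary one. Helgason's theorem remains valid, by induction along the powers of $\eps$.

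Twice we use the following \textit{scalar reduction}. For a given parabolic $p$, choose a complete flag of $V$ that is invariant under $\chi(p)$ and $\eps$. Given a nonzero $V$-valued function, take the smallest member of the flag that contains its values, and pass to the quotient by the preceding member. This gives a nonzero scalar function, on which $s$ acts as $s_0$ and $\chi(p)$ as a number $\lambda$ with $|\lambda|=1$.

\subsection{Slow and fast eigenfunctions}

\begin{lemma}\label{periodcond}
Let $f=\mc L_s^\slow f$ be real-analytic. Then $f$ is a period function if and only if
\begin{equation}\label{avf}
f_e=\Av_{p^{-1}}(f_e-p^{-1}.f_e)
\end{equation}
whenever $p$ moves $e$ forward.
\end{lemma}

\begin{proof}
By the equation $f=\mc L_s^\slow f$, the difference $f_e-p^{-1}.f_e$ is the sum of the $f_{e'}$ over those predecessors $e'$ of one period of the fan that do not end in the fixed point $v$ of $p$. These satisfy $v\in I(e')$. So the difference is analytic at $v$, and its average is defined. By Lemma~\ref{average}, \eqref{avf} implies the required asymptotics.

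Conversely let $f$ be a period function, and let $r$ be the difference of the two sides of \eqref{avf}. In a $p$-coordinate, $r(x+1)=\chi(p)r(x)$, and $x^{2s-d}r(x)$ has an asymptotic power series. If $r\neq0$, then after scalar reduction $r(x+1)=\lambda r(x)$, and $r$ does not tend to $0$. Hence $r(x)\sim cx^\alpha$ with $c\neq0$ and $\alpha\in d-2s_0-\N_0$. This forces $\lambda=1$ and then $\alpha=0$, contrary to $s_0\notin\mc E$.
\end{proof}

\begin{prop}\label{slowfast}
Setting $F_{(e_-\to e\to e_+)}\sceq f_{e_-}$ defines an isomorphism from the space of period functions to $\ker(1-\mc L_s)$. Each component $f_e$ of a period function is holomorphic on $U_\pi(I(e))$.
\end{prop}

\begin{proof}
First let $F=\mc L_sF$ be merely real-analytic. By \eqref{gain}, all $F_\sigma$ are holomorphic on $U_\theta(I(\sigma))$ for some $\theta>0$. Take $\theta\leq\pi$ maximal. If $\theta<\pi$, then by \eqref{nested} there is $\theta'>\theta$ with $\overline{U_{\theta'}(I^-(\sigma))}\subseteq U_\theta(I(\sigma))$ for all $\sigma$, and \eqref{gain} contradicts maximality. So $\theta=\pi$, and $\Phi F(e,e')$ is holomorphic on $U_\pi(I(e,e'))$. In particular, $F$ lies in the Hardy spaces.

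Let $f$ be a period function and define $F$ as stated. Then $G_k=f_{e_{-k}}-f_{e_{-k-1}}$ in \eqref{Phi}, where the second term is absent at the end of a finite fan. By telescoping, or by \eqref{avf}, we get $\Phi F(e_0,e_1)=f_{e_0}$. Hence $\mc L_sF=F$, and
\begin{equation}\label{inverse}
f_e=\sum_{e'\to e}\Phi F(e',e)\vert_{I(e)}.
\end{equation}
This proves injectivity and the holomorphic extension.

Conversely let $F=\mc L_sF$ and define $f$ by \eqref{inverse}. Split off $G_0$ in \eqref{Phi}, which for an infinite fan is justified by \eqref{telescope}. The rest is $\Phi F(e_{-1},e_0)$ if $e_{-1}$ exists, and zero otherwise. Each term $F_{(e\to e_0\to e_1)}$ of $G_0$ equals $\Phi F(e,e_0)$. So $\Phi F(e_0,e_1)=f_{e_0}$. With \eqref{inverse} this shows that $f=\mc L_s^\slow f$ and that $f$ is mapped to $F$. If $v$ is a cuspidal endpoint of $e_0$, choose the successor $e_1$ that ends in $v$. Then $f_{e_0}=\Phi F(e_0,e_1)$ is an average, so it has the required asymptotics at $v$.
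\end{proof}

\subsection{Splittings of invariant hyperfunctions}

\begin{defi}
A \textit{splitting} is an equivariant family $(T_e)$ of hyperfunctions such that
\begin{enumerate}
\item[(S1)] $\supp T_e\subseteq\overline{I(e)}$ and $T_e=\sum_{e\to e'}T_{e'}$,
\item[(S2)] $T_e=\Av_p(T_e-p.T_e)$ whenever $p$ moves $e$ forward.
\end{enumerate}
\end{defi}

By (S1), the fixed point of $p$ is not in the support of $T_e-p.T_e$, so that (S2) makes sense.

\begin{prop}\label{transform}
Setting $f_e(x)\sceq T_{\bar e}(|x-t|^{-2s})$ defines an isomorphism from the space of splittings to the space of period functions.
\end{prop}

\begin{proof}
The kernel $|x-t|^{-2s}|dx|^s|dt|^s$ is M\"obius invariant. We claim that it gives a bijection from the hyperfunctions $T$ supported in $\overline{J(e)}$ to the densities holomorphic on $U_\pi(I(e))$. Take $J(e)=(-1,1)$ and $w=1/x$. Then $U_\pi(I(e))$ is the star-shaped domain $\Omega=\C\smallsetminus\{w\in\R\mid|w|\geq1\}$, and the density has the coefficient
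\[
T\big((1-wt)^{-2s}\big)=\sum_{n\geq0}\frac{(2s)_n}{n!}\,T(t^n)\,w^n.
\]
By Section~\ref{sec_hyper}, the map $T\mapsto\sum T(t^n)w^n$ is a bijection onto the holomorphic functions on $\Omega$. The numbers $(2s)_n/n!$ and their inverses are the Taylor coefficients of $(1-w)^{-2s}$ and ${}_2F_1(1,1;2s;w)$. As $2s_0\notin-\N_0$, both functions are holomorphic on $\C\smallsetminus[1,\infty)$. By Hadamard's multiplication theorem, both multipliers preserve holomorphy on $\Omega$. This proves the claim.

Under this bijection, (S1) for $\bar e$ becomes $f_e=\sum_{e'\to e}f_{e'}$. If $p$ moves $e$ forward, then $p^{-1}$ moves $\bar e$ forward. The transform commutes with $\Av_{p^{-1}}$ for large $\Rea s$, and hence always. So (S2) for $\bar e$ becomes \eqref{avf}. Lemma~\ref{periodcond} and Proposition~\ref{slowfast} complete the proof.
\end{proof}

Let $\mc B$ be the space of $\Gamma$-invariant hyperfunctions $T$ that are supported in the limit set and have the following property: for each cuspidal point $v$, with stabilizer $\langle p\rangle$,
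\begin{equation}\label{twosided}
T=\Av_pS+\Av_{p^{-1}}(p^{-1}.S)\qquad\text{for some $S$ with $v\notin\supp S$.}
\end{equation}
This condition is symmetric in $p$ and $p^{-1}$.

\begin{prop}\label{cut}
For a splitting $(T_e)$, the sum $T\sceq T_e+T_{\bar e}$ does not depend on $e$. The map $(T_e)\mapsto T$ is an isomorphism onto $\mc B$.
\end{prop}

\begin{proof}
By (S1), $T_e+T_{\bar e}$ is the sum of the $T_{e'}$ over all outward directed sides of either cell adjacent to $e$. So it is independent of $e$, and $\Gamma$-invariant. Iterating (S1) and using K\"onig's lemma, we see that each point of $\supp T_e$ lies in $\bigcap\overline{I(e_n)}$ for some infinite path. By Proposition~\ref{structure}(iii) it is a limit point. If $p$ moves $e$ forward and $S=T_e-p.T_e$, then $T_{\bar e}-p^{-1}.T_{\bar e}=p^{-1}.S$, and (S2) gives \eqref{twosided}. Since an edge ends in every cuspidal point, $T\in\mc B$.

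We next observe:
\begin{equation}\label{rigid}
\text{if $\Av_pS$ vanishes on a punctured neighborhood of $v$, it vanishes near $v$.}
\end{equation}
Indeed, in a $p$-coordinate its restriction $S_0$ to $\R$ then has compact support. We have $S=(1-p).S_0$, so $\Av_pS=S_0$ by \eqref{telescopeS}.

If $T=0$, then $T_e=-T_{\bar e}$ is supported in the endpoints of $e$. It vanishes at ordinary endpoints, and by (S2) and \eqref{rigid} also at cuspidal ones. This proves injectivity.

Let $T\in\mc B$. Define $T_e$ to be $T$ on $I(e)$, and zero on $J(e)$ and near ordinary endpoints of $e$. Near a cuspidal endpoint $v$ define it to be $\Av_pS$, where $p$ moves $e$ forward and $S$ is as in \eqref{twosided}. These pieces agree on overlaps, because $p^n.\supp S$ tends to $v$ within $I(e)$ as $n\to\infty$, and within $J(e)$ as $n\to-\infty$. By \eqref{rigid}, the germ at $v$ does not depend on $S$. So the family is equivariant.

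The difference $T_e-\sum_{e\to e'}T_{e'}$ vanishes at all ordinary points, and outside the boundary of the cell in front of $e$. By Proposition~\ref{structure}, each remaining point $v$ is cuspidal, and exactly two sides of the cell end in it. If one of them is $e$, the two germs at $v$ are equal. Otherwise $v\in I(e)$, and the two germs add up to that of $T$ by \eqref{twosided}. This proves (S1). Finally $T_e=\Av_pS+S_0$ with $v\notin\supp S_0$, so (S2) follows from \eqref{telescopeS}.
\end{proof}

\subsection{The Poisson transform at ordinary and cuspidal points}

\begin{lemma}\label{funnel}
A hyperfunction $T$ vanishes near $0$ if and only if $W\sceq y^{-s}\mc PT$ extends real-analytically to a neighborhood of $0$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse we may therefore assume that $\supp T$ is a compact subset of $\R$. The eigenvalue equation reads $W_{xx}+W_{yy}+2sy^{-1}W_y=0$. For $W=\sum W_n(x)y^n$ this says $n(n-1+2s)W_n=-W_{n-2}''$, so $W$ is even in $y$. Hence
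\[
A_s(x,\eta)\sceq T\big(((x-t)^2+\eta)^{-s}\big),\qquad\eta>0,
\]
extends holomorphically to a neighborhood of $(0,0)$. Since $\partial_\eta A_s=-sA_{s+1}$, the same holds for $A_r$, where $r=s+n$ and $n$ is so large that $\Rea s_0+n>1$. We have
\[
A_1(x,\eta)=(r-1)\int_0^\infty\tau^{r-2}A_r(x,\eta+\tau)\,d\tau.
\]
The function $A_r$ is holomorphic on a complex neighborhood of $\{0\}\times[0,\infty)$ of uniform width, and the integrand is $O(\tau^{-3/2})$ for large $\tau$. So $A_1$ is holomorphic near $(0,0)$ as well.

The Cauchy transform $C$ of $T$ satisfies $C(z)-C(\bar z)=-2iyA_1(x,y^2)$ for non-real $z$. Applying $\partial_z$ shows that $C'$ extends continuously, hence holomorphically, across $\R$ near $0$. Letting $y\to0$ shows that $C$ has no jump there. So $C$ is holomorphic at $0$, that is, $0\notin\supp T$.
\end{proof}

\begin{lemma}\label{cusp}
Let $p\colon z\mapsto z+1$ generate the stabilizer of the cuspidal point $v=\infty$, in a suitable coordinate. A $p$-invariant hyperfunction $T$ satisfies \eqref{twosided} if and only if $\mc PT$ satisfies {\rm (R2)} at $v$.
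\end{lemma}

\begin{proof}
If \eqref{twosided} holds, then $\mc PT$ is the continuation in $s$ of
\[
y^s\sum_{n\in\Z}\chi(p)^nS\big(((x-t-n)^2+y^2)^{-s}\big).
\]
The entries of $\chi(p)^n$ are combinations of $\lambda^nn^j$ with $|\lambda|=1$ and $j<d$. For large $\Rea s$ and $y$, Poisson summation gives
\[
\sum_{n\in\Z}\frac{\lambda^nn^j}{((w-n)^2+y^2)^s}=\sum_{e^{i\omega}=\lambda}\int_\R\frac{\xi^je^{i\omega\xi}\,d\xi}{((w-\xi)^2+y^2)^s}.
\]
For $\omega\neq0$ the integral is $(-i\partial_\omega)^j$ applied to $c(s)e^{i\omega w}|\omega/y|^{s-1/2}K_{s-1/2}(|\omega|y)$, where $c$ is entire and $K_\nu$ is the modified Bessel function. The sum of these terms is entire in $s$ and exponentially small as $y\to\infty$, locally uniformly in $s$ and $w\in\C$. For $\omega=0$ the integral is
\begin{equation}\label{constant}
y^{1-2s}\sum_{0\leq2l\leq j}\binom j{2l}B\big(l+\tfrac12,s-l-\tfrac12\big)\,w^{j-2l}y^{2l},
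\end{equation}
where the beta functions are holomorphic outside $\mc E$. Setting $w=x-t$ and applying $S$ proves (R2).

Now let $T$ be any $p$-invariant hyperfunction. By flabbiness there is $T'$, supported in $[0,\infty]$, that equals $T$ on $(0,\infty)$. The restriction $S$ of $(1-p).T'$ to $\R$ is supported in $[0,1]$. On $\R$, the difference $T'-\Av_pS$ is $p$-invariant and vanishes for $x<0$, so it vanishes. Hence
\[
\delta\sceq T-\Av_pS-\Av_{p^{-1}}(p^{-1}.S)
\]
is $p$-invariant and vanishes for large $x$. So it is supported in $\{\infty\}$. In the coordinate $\tau=-1/t$ we have $y^{-s}\mc P\delta(z)=\delta(|1+\tau z|^{-2s})$, which is real-analytic on all of $\C$.

Suppose that $\mc PT$ satisfies (R2). Then so does $\mc P\delta$. Assume that $\delta\neq0$, and let $u$ be the scalar reduction of $\mc P\delta$. For $e^{i\omega}=\lambda$, the Fourier coefficient $u_\omega(y)=\int_0^1u(x+iy)e^{-i\omega x}dx$ solves $y^2(u_\omega''-\omega^2u_\omega)=s_0(s_0-1)u_\omega$, and $y^{-s_0}u_\omega$ is analytic at $0$. As $2s_0\notin-\N_0$, it is a multiple of $\sqrt y\,I_{s_0-1/2}(|\omega|y)$ if $\omega\neq0$, and of $y^{s_0}$ if $\omega=0$. The first function grows exponentially. The second is incompatible with (R2) because $2s_0-1\notin\{0,\ldots,d-1\}$. So all $u_\omega$ vanish, a contradiction.
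\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
By Helgason's theorem and Lemmas~\ref{funnel} and \ref{cusp}, the Poisson transform is an isomorphism from $\mc B$ to the space of $k$-jets of resonant states. Propositions~\ref{cut}, \ref{transform} and \ref{slowfast} identify $\mc B$ with the space of period functions and with the kernel of $1-\mc L_{s_0+\eps}$ on $\mc H\otimes\C[\eps]/(\eps^k)$. The case $k=1$ and Theorem~\ref{thmB} give the first two claims.

The family $1-\mc L_s$ is holomorphic near $s_0$, and its determinant does not vanish identically. By \cite{GS}, it is equivalent under holomorphic invertible factors to a diagonal family with entries $(s-s_0)^{m_1},\ldots,(s-s_0)^{m_r},1,1,\ldots$, and the order of the determinant is $\sum m_j$. The kernel above therefore has dimension $\sum\min(k,m_j)$, which is $\sum m_j$ for large $k$. \qed

\subsection{Proof of Corollary~\ref{corD}}
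Here $k=d=1$, and all endpoints of edges are cuspidal. Let $p$ move $e$ forward, use a $p$-coordinate, and let $\Pi$ be the orthogonal projection onto the fixed space of $\chi(p)$. Let $G=x^{-2s}g$ be as in Lemma~\ref{average}. Summation by parts on $\ker\Pi$ shows that $\sum_{n\geq0}p^{-n}.G$ converges in the ordinary sense and is $O(x^{-2\Rea s})$ if and only if $\Pi g(\infty)=0$.

Boundedness of $f_e$ at this endpoint means $f_e(x)=O(x^{-2\Rea s})$, and it implies $p^{-n}.f_e\to0$. Hence a real-analytic solution of $f=\mc L_s^\slow f$ is bounded if and only if, at all endpoints, $G=f_e-p^{-1}.f_e$ satisfies $\Pi g(\infty)=0$ and \eqref{avf} holds. For the corresponding splitting and $S=T_e-p.T_e$ we have $\Pi g(\infty)=\Pi S(1)$. By \eqref{constant}, the constant $P$ in (R2) is $B(\tfrac12,s-\tfrac12)\Pi S(1)$. For $s\neq\tfrac12$ the cusp forms are the resonant states with $P=0$ at every cusp, and the claim follows from Theorem~\ref{thmC}.

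Let $s=\tfrac12$. We use averages only of those $G$ with $\Pi g(\infty)=0$ and of those $S$ with $\Pi S(1)=0$. These are convergent series, and they satisfy \eqref{telescope} and \eqref{telescopeS}. Note that $(1-p).S_0$ is of this type for every $S_0$ with compact support in $\R$. With this restriction, the proofs of the holomorphic extension in Proposition~\ref{slowfast} and of Propositions~\ref{transform} and \ref{cut} apply unchanged. They identify the bounded solutions with those invariant $T$ that satisfy \eqref{twosided} with $\Pi S(1)=0$. The proof of Lemma~\ref{cusp} shows that $\mc PT$ is then a cusp form. It also gives the converse, once we know that for a cusp form $\mc PT$ the hyperfunction $S$ constructed there has $\mu\sceq\Pi S(1)=0$.

To see this, let $\varphi_\infty=\lim_{t\to\infty}|t|\varphi(t)$ and consider the translation invariant functional
\[
\rho(\varphi)\sceq\lim_{L\to\infty}\Big(\int_{-L}^L\varphi(t)\,dt-2\varphi_\infty\log L\Big),\qquad\mc P\rho=2\sqrt y\,\log(2/y).
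\]
For $T-\mu\rho$, the role of $S$ is taken by $S-\mu1_{[0,1]}$, whose averages converge. So $\mc PT-2\mu\sqrt y\log(2/y)-\mc P\delta$ decays rapidly, for some $p$-invariant $\delta$ supported in $\{\infty\}$. The zeroth Fourier coefficient of $\Pi\mc P\delta$ is a multiple of $\sqrt y$. Since $\mc PT$ decays, $\mu=0$. \qed

\begin{thebibliography}{BLZ15}

\bibitem[AKU25]{AKU} A.~Abrams, S.~Katok and I.~Ugarcovici, \emph{Reduction theory for Fuchsian groups with cusps}, arXiv:2507.16958.

\bibitem[AP20]{AP} A.~Adam and A.~Pohl, \emph{A transfer-operator-based relation between Laplace eigenfunctions and zeros of Selberg zeta functions}, Ergodic Theory Dynam. Systems \textbf{40} (2020), arXiv:1606.09109.

\bibitem[Bea83]{Beardon} A.~Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem[BJP05]{BJP} D.~Borthwick, C.~Judge and P.~Perry, \emph{Selberg's zeta function and the spectral geometry of geometrically finite hyperbolic surfaces}, Comment. Math. Helv. \textbf{80} (2005).

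\bibitem[Bru97]{Bruggeman} R.~Bruggeman, \emph{Automorphic forms, hyperfunction cohomology, and period functions}, J. Reine Angew. Math. \textbf{492} (1997).

\bibitem[BLZ15]{BLZ} R.~Bruggeman, J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms and cohomology}, Mem. Amer. Math. Soc. \textbf{237} (2015).

\bibitem[BP23]{BP} R.~Bruggeman and A.~Pohl, \emph{Eigenfunctions of transfer operators and automorphic forms for Hecke triangle groups of infinite covolume}, Mem. Amer. Math. Soc. \textbf{287} (2023), arXiv:1909.11432.

\bibitem[BO99]{BO} U.~Bunke and M.~Olbrich, \emph{Group cohomology and the singularities of the Selberg zeta function associated to a Kleinian group}, Ann. of Math. \textbf{149} (1999).

\bibitem[DP26]{DP} M.~Doll and A.~Pohl, \emph{The divisor of the twisted Selberg zeta function}, arXiv:2607.14981.

\bibitem[EP88]{EP} D.~Epstein and R.~Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. \textbf{27} (1988).

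\bibitem[FP20]{FP} K.~Fedosova and A.~Pohl, \emph{Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy}, Selecta Math. \textbf{26} (2020), arXiv:1709.00760.

\bibitem[GS71]{GS} I.~Gohberg and E.~Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. \textbf{13} (1971).

\bibitem[Hel84]{Helgason} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[H\"or90]{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem[LZ01]{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001).

\bibitem[May91]{Mayer} D.~Mayer, \emph{The thermodynamic formalism approach to Selberg's zeta function for $\PSL(2,\Z)$}, Bull. Amer. Math. Soc. \textbf{25} (1991).

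\bibitem[Mor97]{Morita} T.~Morita, \emph{Markov systems and transfer operators associated with cofinite Fuchsian groups}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\bibitem[Poh12]{Pohl_mcf} A.~Pohl, \emph{A dynamical approach to Maass cusp forms}, J. Mod. Dyn. \textbf{6} (2012), arXiv:1208.6178.

\bibitem[Poh14]{Pohl_symdyn} A.~Pohl, \emph{Symbolic dynamics for the geodesic flow on two-dimensional hyperbolic good orbifolds}, Discrete Contin. Dyn. Syst. \textbf{34} (2014).

\bibitem[Poh26]{Pohl_survey} A.~Pohl, \emph{Some aspects of the spectral theory with twisting representations}, arXiv:2607.22164.

\bibitem[PW22]{PW} A.~Pohl and P.~Wabnitz, \emph{Selberg zeta functions, cuspidal accelerations, and existence of strict transfer operator approaches}, arXiv:2209.05927.

\bibitem[Pol91]{Pollicott} M.~Pollicott, \emph{Some applications of thermodynamic formalism to manifolds with constant negative curvature}, Adv. Math. \textbf{85} (1991).

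\bibitem[Ser85]{Series} C.~Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. \textbf{31} (1985).

\bibitem[Vul99]{Vulakh} L.~Vulakh, \emph{Farey polytopes and continued fractions associated with discrete hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[Wab22]{Wabnitz} P.~Wabnitz, \emph{Strict transfer operator approaches for non-compact hyperbolic orbisurfaces}, arXiv:2209.06601.

\end{thebibliography}

\end{document}
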